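\documentclass[a4paper,11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\RCD}{RCD}

\begin{document}

\title{A short proof of the convergence of heat kernel\\ pull-back metrics on $\RCD^*(K,N)$ spaces}
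\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g_t$ be the metric induced on a compact $\RCD^*(K,N)$ space $(X,\dist,\meas)$ by its heat kernel embedding into $L^2(X,\meas)$. Ambrosio, Honda, Portegies and Tewodrose proved that $t\meas(B_{\sqrt t}(\cdot))g_t$ converges, as $t\downarrow0$, to a dimensional multiple of the canonical metric $g$, strongly in $L^p$ for all $p<\infty$. We give a short proof. The reverse Poincar\'e inequality and one integration by parts compare $4t\,g_t$ with $p_{2t}(x,x)\,g$, so that only the diagonal values of the heat kernel $p_t$ need to be rescaled. The comparison has an explicit error term, which also yields convergence almost everywhere and a short proof of the quantitative theorem for noncollapsed spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

The heat kernel $p_t$ of a closed Riemannian manifold $(M^n,g)$ realizes the manifold inside a Hilbert space, through the map $\Phi_t(x)=p_t(x,\cdot)\in L^2$. B\'erard, Besson and Gallot \cite{BBG} showed that, up to a scaling factor, this map becomes isometric as $t\downarrow0$: the pull-back metrics
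\[
g_t=\Phi_t^*g_{L^2}=\int \di_xp_t(x,y)\otimes\di_xp_t(x,y)\di\mathrm{vol}(y)
\]
satisfy $4(8\pi)^{n/2}t^{(n+2)/2}g_t\to g$. Their argument differentiates the short-time expansion of the kernel. No such expansion is available on a singular space, even under a lower bound on the Ricci curvature.

\subsection*{The theorem on $\RCD^*(K,N)$ spaces}

Let $(X,\dist,\meas)$ be a compact $\RCD^*(K,N)$ space of essential dimension $n$, with canonical metric $g$. The main theorem of Ambrosio, Honda, Portegies and Tewodrose \cite[Th.~5.10 and Rk.~5.11]{AHPT} states that, as $t\downarrow 0$,
\begin{equation}\label{eq:intro-main}
\bigl|t\meas(B_{\sqrt t}(\cdot))g_t-c_ng\bigr|_{HS}\to0\quad\text{in $L^p(X,\meas)$ for all $p\in[1,\infty)$,}
\end{equation}
where, $\omega_n$ being the volume of the unit ball of $\R^n$,
\begin{equation}\label{eq:cn}
c_n:=\frac{\omega_n}{(4\pi)^n}\int_{\R^n}\bigl|\partial_{x_1}e^{-|x|^2/4}\bigr|^2\di x=\frac{\omega_n}{4(8\pi)^{n/2}}.
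\end{equation}
This result has been applied to harmonic maps \cite{HS}, and it is a main step in the proof that weakly noncollapsed spaces are noncollapsed \cite{Honda,BGHZ}.

The proof in \cite{AHPT} consists of two blow-up arguments. The first gives weak convergence. It rests on Cheeger's differentiation theory, on harmonic replacements, and on the $H^{1,2}$-convergence of rescaled functions and kernels. The second gives convergence of the norms. It uses harmonic approximations of the Euclidean coordinates, Hessian estimates for these and for the heat kernel, and a $BV$ compactness theorem. The extension to noncompact spaces in \cite{BGHZ} also proceeds by rescaling.

\subsection*{A computation in $\R^n$}

Our starting point is a way to compute $g_t$ in $\R^n$ without evaluating a Gaussian integral. If $f$ is linear, then
\begin{equation}\label{eq:euclid}
2t\langle\nabla_xp_t(x,y),\nabla f\rangle=(f(y)-f(x))\,p_t(x,y)=-2t\langle\nabla_yp_t(x,y),\nabla f\rangle .
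\end{equation}
The square of the first expression is thus the product of the other two, and integration by parts in $y$ gives
\[
4t\,g_t(\nabla f,\nabla f)=-\int(f(y)-f(x))\langle\nabla_y(p_t^2),\nabla f\rangle\di y
=|\nabla f|^2\int p_t^2\di y=p_{2t}(x,x)|\nabla f|^2 .
\]
Neither the dimension nor a system of coordinates appears here.

\subsection*{The nonsmooth argument and its consequences}

On an $\RCD^*(K,N)$ space, the first equality in \eqref{eq:euclid} holds up to a small $L^2$ error for \emph{every} Lipschitz function $f$ in the domain of the Laplacian. To see this one expands the square of the difference: the three resulting terms are controlled, with sharp constants, by the reverse Poincar\'e inequality and the spectral theorem (Lemma~\ref{lem:score}). The second equality is the first with $x$ and $y$ exchanged. The computation above can therefore be repeated on $X$ itself, and it gives (Proposition~\ref{prop:key})
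\begin{equation}\label{eq:intro-key}
\int_X\Bigl|\frac{4t\,g_t(\nabla f,\nabla f)}{p_{2t}(x,x)}-|\nabla f|^2\Bigr|\di\meas
\le C(K,N)\sqrt t\int_X\bigl(|\nabla f|^2+(\Delta f)^2\bigr)\di\meas .
\end{equation}
Since the absolute value is inside the integral, there is no passage from weak to strong convergence to be made. We obtain \eqref{eq:intro-main} in Theorem~\ref{thm:main} by inserting the known limit of the scalar $\meas(B_{\sqrt t}(x))p_{2t}(x,x)$. This limit comes from the pointwise convergence of heat kernels \cite{AHT}, which is also an input of \cite{AHPT}. No gradient is blown up, and no harmonic function or Hessian is used.

Estimate \eqref{eq:intro-key} shows in addition that \eqref{eq:intro-main} holds $\meas$-a.e.\ (Theorem~\ref{thm:ae}). To our knowledge, both this fact and \eqref{eq:intro-key} are new. We also recover the convergence of $t^{(n+2)/2}g_t$ \cite[Th.~5.15]{AHPT} and the quantitative theorem for noncollapsed spaces \cite[Th.~6.8]{AHPT}. We do not revisit the continuity of $g_t$ with respect to the space at a fixed positive time \cite[Th.~5.19]{AHPT}, which is independent of the short-time theory. No result of \cite{AHPT} is used in our proofs.

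Part of the argument has a statistical origin. The function $\langle\nabla_x\log p_t,V\rangle$ is the \emph{score} of the family of measures $p_t(x,\cdot)\meas$, and its variance is the Fisher metric, studied for heat kernels on manifolds in \cite{ISS} and recently in \cite{CK,Ge,Koirala}. The sharp upper bound on this metric (Lemma~\ref{lem:fisher}) is known in the smooth case. For Ricci flows it is due to Bamler \cite[Prop.~4.2]{Bamler}, and under a lower Ricci bound it is proved in \cite[Sect.~2.2]{Koirala} by the duality argument that we use. Lemma~\ref{lem:score} is the case of near equality in the Cram\'er--Rao inequality. In the same spirit, Chow and Koirala \cite{CK} show along a Ricci flow that scores are almost linear when the Fisher metric is almost maximal. What we add is the passage from these facts to the $L^2$ pull-back metric, through the symmetry of the kernel and the integration by parts above, which is a form of Stein's identity for the Gaussian.

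\subsection*{Plan of the paper}

Section~\ref{sec:prelim} states the results we quote for the main theorem. In Section~\ref{sec:pullback} we define $g_t$ and bound it from above. The main theorem is proved in Subsections~\ref{sub:key} and~\ref{sub:main}. Subsection~\ref{sub:ae} and Section~\ref{sec:nc} contain the further consequences.

\section{Preliminary notions}\label{sec:prelim}

We fix $K\in\R$ and $N\in(1,\infty)$, and set $k:=\max\{-K,0\}$. Unless otherwise stated, $(X,\dist,\meas)$ is a compact $\RCD^*(K,N)$ space, not a point, with $\operatorname{supp}\meas=X$; see \cite{AGS14,EKS} for the definition. We always take $0<t\le1$. The letter $C$ denotes positive constants depending only on $K$ and $N$.

\subsection{Heat flow}

We write $\cE(f_1,f_2)=\int_X\langle\nabla f_1,\nabla f_2\rangle\di\meas$ for the Dirichlet form on $H^{1,2}=H^{1,2}(X,\dist,\meas)$, and $\cE(f)=\cE(f,f)$. Its generator is $\Delta$, and $h_t=e^{t\Delta}$ is the heat flow, which satisfies $h_t1=1$. Since $1-e^{-\lambda t}\le\lambda t$, the spectral theorem gives, for $f\in D(\Delta)$,
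\begin{equation}\label{eq:spectral}
\int_Xf(f-h_tf)\di\meas\le t\,\cE(f),\qquad \cE(f,h_tf)\ge\cE(f)-t\|\Delta f\|_{L^2}^2 .
\end{equation}
The Bakry--\'Emery estimate \cite[Cor.~4.3]{Savare} and the reverse Poincar\'e inequality \cite[Cor.~2.3]{AGS15} give, $\meas$-a.e.,
\begin{align}
|\nabla h_tf|&\le e^{kt}\,h_t|\nabla f| &&\forall f\in H^{1,2},\label{eq:BE}\\
2t\,|\nabla h_t\psi|^2&\le e^{2kt}\,h_t(\psi^2) &&\forall\psi\in L^\infty(X,\meas).\label{eq:RP}
\end{align}

By the Bishop--Gromov inequality, $\meas(B_r(x))/\mathrm{Vol}(r)$ is nonincreasing in $r$, where $\mathrm{Vol}(r)$ is the volume of a ball in the model space with parameters $-k$ and $N$; one has $\mathrm{Vol}(r)\sim\omega_Nr^N$ as $r\downarrow0$. The heat flow has a continuous, symmetric and strictly positive kernel $p_t(x,y)$. From the Gaussian bounds \cite[Th.~1.2]{JLZ} and the Bishop--Gromov inequality we retain only that
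\begin{equation}\label{eq:gauss}
\meas(B_{\sqrt t}(x))\,p_t(x,y)\le C,\qquad C^{-1}\le\meas(B_{\sqrt t}(x))\,p_{2t}(x,x)\le C .
\end{equation}
These bounds and the semigroup law give
\begin{equation}\label{eq:weight}
p_t(x,y)\le C\,p_{2t}(x,x),\qquad\int_Xp_t(x,y)^2\di\meas(y)=p_{2t}(x,x).
\end{equation}

Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta$, and $(\varphi_i)$ an orthonormal basis of eigenfunctions. We work with the vector space
\[
\cA:=\{f\in D(\Delta):\ f,\,|\nabla f|\in L^\infty(X,\meas)\},\qquad
\Lambda(f)^2:=\cE(f)+\|\Delta f\|_{L^2}^2 .
\]
By \eqref{eq:RP}, $\cA$ contains $h_1(C(X))$. The latter space contains every $\varphi_i=e^{\lambda_i}h_1\varphi_i$, because the kernel is continuous, and so it is dense in $H^{1,2}$.

\subsection{Regular points and tangent bundle}

A point $x$ belongs to the regular set $\cR_n$ if $(X,r^{-1}\dist,\meas(B_r(x))^{-1}\meas,x)$ converges, as $r\downarrow0$, to $(\R^n,\dist_{\R^n},\omega_n^{-1}\cH^n,0)$ in the pointed measured Gromov--Hausdorff (mGH) sense. The essential dimension of $X$ is the unique integer $n\in[1,N]$ with $\meas(X\setminus\cR_n)=0$ \cite{MN,BS}.

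Along any pointed mGH convergent sequence of $\RCD^*(-k,N)$ spaces, compact or not, the heat kernels converge pointwise \cite[Th.~3.3]{AHT}:
\begin{equation}\label{eq:AHT}
p^j_s(x_j,y_j)\to p_s(x,y)\qquad\text{whenever $x_j\to x$, $y_j\to y$ and $s>0$.}
\end{equation}
The heat kernel of $(X,t^{-1/2}\dist,\beta^{-1}\meas)$ at time $s$ is $\beta p_{st}$. Taking $s=2$ and $\beta=\meas(B_{\sqrt t}(x))$, we obtain the diagonal asymptotics of \cite{AHT}:
\begin{equation}\label{eq:rho}
\rho_t(x):=\tfrac14\,\meas(B_{\sqrt t}(x))\,p_{2t}(x,x)\ \xrightarrow{\,t\downarrow0\,}\ \frac{\omega_n}{4(8\pi)^{n/2}}=c_n\qquad\forall x\in\cR_n .
\end{equation}

Let $L^2(TX)$ be the tangent module \cite{Gigli}, with pointwise scalar product $g=\langle\cdot,\cdot\rangle$, and let $L^\infty(TX)$ be the subspace of bounded vector fields. The module is generated by the gradients of $H^{1,2}$ functions. Hence the finite sums
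\begin{equation}\label{eq:fields}
V=\sum_i\chi_i\nabla h_1\psi_i,\qquad\chi_i,\,\psi_i\in C(X),
\end{equation}
are dense in $L^2(TX)$. The module has dimension $n$ \cite[Th.~5.1]{GP}, so it has a basis $e_1,\dots,e_n$ with $\langle e_i,e_l\rangle=\delta_{il}$ $\meas$-a.e. We identify a symmetric $L^\infty$-bilinear form $T$ on $L^\infty(TX)$ with the matrix of functions $T(e_i,e_l)$. This extends $T$ to $L^2(TX)$, and its Hilbert--Schmidt norm is given by
\[
|T|_{HS}^2=\sum_{i,l=1}^nT(e_i,e_l)^2 .
\]

\section{Pull-back metrics via heat kernels}\label{sec:pullback}

The map $y\mapsto p_t(\cdot,y)=h_{t/2}(p_{t/2}(\cdot,y))$ is continuous from $X$ to $H^{1,2}$. For $V\in L^\infty(TX)$, the formula
\[
\partial_Vp_t(x,y):=\langle\nabla p_t(\cdot,y),V\rangle(x)
\]
therefore defines an element of $L^2(X\times X,\meas\otimes\meas)$. For $\psi\in L^2(X,\meas)$ we have $h_t\psi=\int_Xp_t(\cdot,y)\psi(y)\di\meas(y)$ as a Bochner integral in $H^{1,2}$, so that
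\begin{equation}\label{eq:diff}
\int_X\partial_Vp_t(x,y)\,\psi(y)\di\meas(y)=\langle\nabla h_t\psi,V\rangle(x)\qquad\text{for $\meas$-a.e.\ $x$.}
\end{equation}
As in \cite{AHPT}, the pull-back metric is
\[
g_t(V,W)(x):=\int_X\partial_Vp_t(x,y)\,\partial_Wp_t(x,y)\di\meas(y).
\]
We use two normalizations of it:
\begin{equation}\label{eq:G}
G_t:=\frac{4t}{p_{2t}(x,x)}\,g_t,\qquad\hat g_t:=t\meas(B_{\sqrt t}(x))\,g_t=\rho_t\,G_t .
\end{equation}

The following bound on the Fisher metric is the dual form of \eqref{eq:RP}; compare \cite[Sect.~2.2]{Koirala}.

\begin{lemma}\label{lem:fisher}
For all $V\in L^\infty(TX)$,
\begin{equation}\label{eq:fisher}
2t\int_X\frac{(\partial_Vp_t(x,y))^2}{p_t(x,y)}\di\meas(y)\le e^{2kt}|V|^2(x)\qquad\text{for $\meas$-a.e.\ $x$.}
\end{equation}
Consequently $|G_t|_{HS}\le C$ $\meas$-a.e.
\end{lemma}

\begin{proof}
Fix a countable subset of $C(X)$ that is dense in $L^2(X,\meas)$. For $\meas$-a.e.\ $x$ we have $\partial_Vp_t(x,\cdot)\in L^2(X,\meas)$ and, by \eqref{eq:diff} and \eqref{eq:RP},
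\[
2t\Bigl(\int_X\partial_Vp_t(x,\cdot)\,\psi\di\meas\Bigr)^2\le e^{2kt}|V|^2(x)\int_X\psi^2\,p_t(x,\cdot)\di\meas
\]
for all $\psi$ in this subset. Both sides are continuous in $\psi\in L^2(X,\meas)$, and $p_t$ is bounded away from zero. We may thus take $\psi=\partial_Vp_t(x,\cdot)/p_t(x,\cdot)$, which gives \eqref{eq:fisher}. By \eqref{eq:weight} it follows that $0\le G_t(V,V)\le C|V|^2$. As $n\le N$, this bounds $|G_t|_{HS}$.
\end{proof}

\section{Convergence results via integration by parts}\label{sec:conv}

\subsection{Comparison with the diagonal of the heat kernel}\label{sub:key}

Fix $t$ and $f\in\cA$. The measure $\mu:=p_t\,\meas\otimes\meas$ on $X\times X$ is symmetric, and both its marginals are $\meas$. We denote by $\|\cdot\|_\mu$ the norm of $L^2(\mu)$. For $u\in L^2(X,\meas)$ we write $[u](x,y):=u(y)-u(x)$, and expanding the square gives
\begin{equation}\label{eq:increment}
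\|[u]\|_\mu^2=2\int_Xu(u-h_tu)\di\meas .
\end{equation}
Define
\[
a(x,y):=\sqrt{2t}\;\frac{\partial_{\nabla f}\,p_t(x,y)}{p_t(x,y)},\qquad
b(x,y):=\frac{f(y)-f(x)}{\sqrt{2t}},\qquad u:=|\nabla f| .
\]
For a linear function on $\R^n$ one has $a=b$ and $[u]=0$. Both identities hold approximately on $X$.

\begin{lemma}\label{lem:score}
We have $\|a\|_\mu+\|b\|_\mu\le C\Lambda(f)$ and $\|a-b\|_\mu+\|[u]\|_\mu\le C\sqrt t\,\Lambda(f)$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:fisher} gives $\|a\|_\mu^2\le e^{2kt}\cE(f)$, while \eqref{eq:increment} and \eqref{eq:spectral} give $\|b\|_\mu^2\le\cE(f)$. By \eqref{eq:diff} with $\psi=f$ and with $\psi=1$,
\[
\int ab\di\mu=\int_X\int_X\partial_{\nabla f}\,p_t(x,y)\,(f(y)-f(x))\di\meas(y)\di\meas(x)=\cE(f,h_tf).
\]
Hence, by \eqref{eq:spectral},
\[
\|a-b\|_\mu^2\le(e^{2kt}+1)\,\cE(f)-2\,\cE(f,h_tf)\le(e^{2kt}-1)\,\cE(f)+2t\|\Delta f\|_{L^2}^2 .
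\]
Finally, \eqref{eq:BE} gives $u\,h_tu\ge e^{-kt}\langle\nabla f,\nabla h_tf\rangle$. By \eqref{eq:increment} and \eqref{eq:spectral} again,
\[
\|[u]\|_\mu^2\le2\,\cE(f)-2e^{-kt}\cE(f,h_tf)\le2kt\,\cE(f)+2t\|\Delta f\|_{L^2}^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:key}
For all $f\in\cA$ and $t\in(0,1]$,
\begin{equation}\label{eq:key}
\int_X\bigl|G_t(\nabla f,\nabla f)-|\nabla f|^2\bigr|\di\meas\le C\sqrt t\,\Lambda(f)^2 .
\end{equation}
\end{proposition}

\begin{proof}
For a function $F$ on $X\times X$ put $F^*(x,y):=F(y,x)$. Fix $x$ outside a negligible set, and let $q:=p_t(x,\cdot)$. By the symmetry of the kernel, $\sqrt{2t}\,\langle\nabla q,\nabla f\rangle=a^*(x,\cdot)\,q$. The function $\eta:=(f-f(x))\,q^2$ belongs to the algebra $H^{1,2}\cap L^\infty$, and by the Leibniz rule the identity $\cE(\eta,f)+\int_X\eta\,\Delta f\di\meas=0$ reads
\[
\int_X\Bigl(2a^*b+u(y)^2+\sqrt{2t}\,b\,\Delta f(y)\Bigr)\,q(y)^2\di\meas(y)=0 .
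\]
On the other hand, by the definition of $G_t$ and the equality in \eqref{eq:weight},
\[
p_{2t}(x,x)\bigl(G_t(\nabla f,\nabla f)(x)-u(x)^2\bigr)=\int_X\bigl(2a^2-u(x)^2\bigr)\,q(y)^2\di\meas(y).
\]
Adding the two formulas, we obtain
\begin{equation}\label{eq:identity}
G_t(\nabla f,\nabla f)(x)-u(x)^2=\int_X\Bigl(2(a^2+a^*b)+[u^2]+\sqrt{2t}\,b\,\Delta f(y)\Bigr)\frac{p_t(x,y)^2}{p_{2t}(x,x)}\di\meas(y).
\end{equation}
The last factor is at most $Cp_t(x,y)$, by \eqref{eq:weight}. So it suffices to bound each of the three terms in parentheses in $L^1(\mu)$. Since $b^*=-b$, we have
\[
a^2+a^*b=(a-b)(a+b)+(a-b)^*\,b ,
\]
and $\|(a-b)^*\|_\mu=\|a-b\|_\mu$ because $\mu$ is symmetric. The Cauchy--Schwarz inequality now gives
\begin{gather*}
\int|a^2+a^*b|\di\mu\le\|a-b\|_\mu\bigl(\|a\|_\mu+2\|b\|_\mu\bigr),\qquad
\int\bigl|[u^2]\bigr|\di\mu\le2\,\|[u]\|_\mu\|u\|_{L^2},\\
\int\sqrt{2t}\,|b\,\Delta f(y)|\di\mu\le\sqrt{2t}\,\|b\|_\mu\|\Delta f\|_{L^2}.
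\end{gather*}
By Lemma~\ref{lem:score}, each right-hand side is at most $C\sqrt t\,\Lambda(f)^2$.
\end{proof}

By polarization, \eqref{eq:key} implies
\begin{equation}\label{eq:polar}
\|(G_t-g)(\nabla f_1,\nabla f_2)\|_{L^1}\le C\sqrt t\,\bigl(\Lambda(f_1)^2+\Lambda(f_2)^2\bigr)\qquad\forall f_1,f_2\in\cA .
\end{equation}

\subsection{The limit of $t\meas(B_{\sqrt t}(x))g_t$ as $t\downarrow0$}\label{sub:main}

The theorem of \cite{AHPT} now follows by density.

\begin{theorem}\label{thm:main}
Let $(X,\dist,\meas)$ be a compact $\RCD^*(K,N)$ space of essential dimension $n$, let $\hat g_t=t\meas(B_{\sqrt t}(\cdot))g_t$, and let $c_n$ be as in \eqref{eq:cn}. Then
\[
\lim_{t\downarrow0}\int_X|\hat g_t-c_ng|_{HS}^p\di\meas=0\qquad\forall p\in[1,\infty).
\]
Moreover, $\hat g_t(V,V)\to c_n|V|^2$ in $L^1(X,\meas)$ for all $V\in L^2(TX)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fisher}, $|G_t-g|_{HS}\le C$. Hence the bilinear maps
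\[
G_t-g:\ L^2(TX)\times L^2(TX)\to L^1(X,\meas)
\]
are bounded uniformly in $t$. By \eqref{eq:polar} they tend to zero on every pair of fields of the form \eqref{eq:fields}, and then by density on every pair in $L^2(TX)$. The pairs $(e_i,e_l)$ give $|G_t-g|_{HS}\to0$ in $L^1(X,\meas)$, and the uniform bound improves this to $L^p(X,\meas)$. By \eqref{eq:G},
\begin{equation}\label{eq:split}
\hat g_t-c_ng=\rho_t\,(G_t-g)+(\rho_t-c_n)\,g .
\end{equation}
Here $0\le\rho_t\le C$ by \eqref{eq:gauss}, and $\rho_t\to c_n$ $\meas$-a.e.\ by \eqref{eq:rho}. Both assertions follow, using dominated convergence for the last term.
\end{proof}

\begin{remark}
Estimate \eqref{eq:BE} serves only to obtain the rate $\sqrt t$. For Theorem~\ref{thm:main} it is enough that $\|[u]\|_\mu\to0$, which is immediate from \eqref{eq:increment}. The theorem fails for $p=\infty$, already on an interval \cite[Rk.~5.11]{AHPT}.
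\end{remark}

\subsection{Pointwise convergence and the limit of $t^{(n+2)/2}g_t$}\label{sub:ae}

A pointwise statement requires versions of $g_t$ chosen consistently in $t$. Fix Borel versions of the coordinates $\xi_i(x)\in\R^n$ of $\nabla\varphi_i$ in the basis $e_1,\dots,e_n$. By \eqref{eq:diff} and Parseval's identity in the variable $y$, for each $t$ the matrix of $g_t$ is given $\meas$-a.e.\ by
\begin{equation}\label{eq:series}
g_t(x)=\sum_{i\ge1}e^{-2\lambda_it}\,\xi_i(x)\otimes\xi_i(x).
\end{equation}
The terms are nonnegative quadratic forms, nonincreasing in $t$. So, outside a single negligible set, the series converges for all $t$ and its sum is nonincreasing in $t$. We use this version of $g_t$.

\begin{theorem}\label{thm:ae}
For $\meas$-a.e.\ $x\in X$ one has $|\hat g_t-c_ng|_{HS}(x)\to0$ as $t\downarrow0$.
\end{theorem}

\begin{proof}
As in a classical proof of the strong law of large numbers, we treat a slowly varying sequence first and then use monotonicity. Let $t_j:=j^{-3}$. Since $\sum_j\sqrt{t_j}<\infty$, \eqref{eq:polar} shows that $\sum_j|(G_{t_j}-g)(\nabla\varphi_i,\nabla\varphi_l)|$ is finite $\meas$-a.e., for all $i$ and $l$. The fields $\nabla\varphi_i$ generate $L^2(TX)$, so the vectors $\xi_i(x)$ span $\R^n$ for $\meas$-a.e.\ $x$. Therefore $G_{t_j}\to g$ $\meas$-a.e., and $\hat g_{t_j}\to c_ng$ $\meas$-a.e.\ by \eqref{eq:split}. For $t_{j+1}\le t\le t_j$, monotonicity gives
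\[
\kappa_j^{-1}\,\hat g_{t_j}\le\hat g_t\le\kappa_j\,\hat g_{t_{j+1}},\qquad\text{where }\
\kappa_j(x):=\frac{t_j\,\meas(B_{\sqrt{t_j}}(x))}{t_{j+1}\,\meas(B_{\sqrt{t_{j+1}}}(x))} .
\]
As $t_j/t_{j+1}\to1$, the Bishop--Gromov inequality gives $\kappa_j\to1$, and the claim follows.
\end{proof}

By \cite[Th.~4.1]{AHT}, the functions $\sigma_t(x):=t^{n/2}/\meas(B_{\sqrt t}(x))$ converge $\meas$-a.e.\ to $\sigma:=(\omega_n\theta)^{-1}$, where $\theta$ is the density of $\meas$ with respect to $\cH^n$ on $\cR_n$. The case $p=2$ of the next statement contains \cite[Th.~5.15]{AHPT}.

\begin{corollary}\label{cor:tilde}
As $t\downarrow0$, one has $|t^{(n+2)/2}g_t-c_n\sigma g|_{HS}\to0$ $\meas$-a.e. If $\sigma_t\to\sigma$ in $L^p(X,\meas)$ for some $p\in[1,\infty)$, the convergence also holds in $L^p(X,\meas)$.
\end{corollary}

\begin{proof}
Write $t^{(n+2)/2}g_t-c_n\sigma g=(\sigma_t-\sigma)\hat g_t+\sigma(\hat g_t-c_ng)$. Then use the bound $|\hat g_t|_{HS}\le C$, Theorem~\ref{thm:ae} and dominated convergence.
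\end{proof}

\section{Quantitative $L^p$-convergence for noncollapsed spaces}\label{sec:nc}

The constant in \eqref{eq:polar} does not depend on the space, so the estimate can be applied along a sequence of spaces. Let $(X_j,\dist_j,\meas_j)$ be compact $\RCD^*(K,N)$ spaces with uniformly bounded diameters, mGH convergent to $(X,\dist,\meas)$. We realize the convergence inside a compact metric space $Y$, so that $\meas_j\to\meas$ weakly in $Y$. Objects on $X_j$ carry a superscript $j$.

Given a field $V$ on $X$ as in \eqref{eq:fields}, extend the $\chi_i$ and $\psi_i$ continuously to $Y$ and set $V^j:=\sum_i\chi_i\nabla h^j_1\psi_i$. By \cite[Sect.~5]{AH}, $h^j_1\psi_i\to h_1\psi_i$ strongly in $H^{1,2}$, and scalar products of gradients of such sequences converge strongly in $L^1$. We use this only in the following form: for any two such fields $V$, $W$ and any $\alpha\in\R$,
\begin{equation}\label{eq:stab}
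\int_{X_j}\bigl|\langle V^j,W^j\rangle-\alpha\bigr|\di\meas_j\to\int_X\bigl|\langle V,W\rangle-\alpha\bigr|\di\meas .
\end{equation}

\begin{proposition}\label{prop:sequence}
Assume that $X$ and all the $X_j$ have the same essential dimension $n$, and let $t_j\to0^+$. Then $T_j:=G^j_{t_j}-g^j$ satisfies $\int_{X_j}|T_j|_{HS}\di\meas_j\to0$.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$. Approximating $e_1,\dots,e_n$ in $L^2(TX)$, we find fields $V_1,\dots,V_n$ of the form \eqref{eq:fields} with $\sum_{i,l}\|\langle V_i,V_l\rangle-\delta_{il}\|_{L^1}<\varepsilon$. By \eqref{eq:stab} and Markov's inequality, for large $j$ we have $\sum_{i,l}|\langle V^j_i,V^j_l\rangle-\delta_{il}|\le1/2$ outside a set of $\meas_j$-measure at most $2\varepsilon$. Where this holds, the eigenvalues of the Gram matrix of $V^j_1,\dots,V^j_n$ are at least $1/2$. Since the dimension is $n$, these fields form a basis there, and $|T_j|_{HS}\le2\sum_{i,l}|T_j(V^j_i,V^j_l)|$. Elsewhere we use $|T_j|_{HS}\le C$. Thus
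\[
\int_{X_j}|T_j|_{HS}\di\meas_j\le C\varepsilon+2\sum_{i,l}\|T_j(V^j_i,V^j_l)\|_{L^1(\meas_j)} .
\]
The spectral theorem gives $\Lambda(h^j_1\psi)\le\|\psi\|_{L^2(\meas_j)}$, which is bounded in $j$ for each $\psi\in C(Y)$. So the last sum is $O(\sqrt{t_j})$ by \eqref{eq:polar}. We conclude by letting $j\to\infty$ and then $\varepsilon\downarrow0$.
\end{proof}

For compact spaces the conditions $\RCD^*(K,N)$ and $\RCD(K,N)$ coincide \cite{CM}. An $\RCD(K,N)$ space is called noncollapsed if $\meas=\cH^N$. We need three facts from \cite[Th.~1.2, Cor.~1.7 and Th.~1.12]{DPG}.
\begin{itemize}
\item[(a)] A sequence of pointed noncollapsed $\RCD(K_j,N)$ spaces with $K_j\to K_\infty\in\R$ and $\inf_j\cH^N(B_1(x_j))>0$ has a subsequence mGH convergent to a noncollapsed $\RCD(K_\infty,N)$ space.
\item[(b)] A noncollapsed space has essential dimension $N$, and $\cH^N(B_r(x))/(\omega_Nr^N)\to1$ as $r\downarrow0$ for all $x\in\cR_N$.
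\item[(c)] A noncollapsed $\RCD(0,N)$ space in which $\cH^N(B_R(y))\ge\omega_NR^N$ for some $y$ and all $R>0$ is isometric to $\R^N$.
\end{itemize}

\begin{theorem}\label{thm:nc}
Given $v,d,\varepsilon>0$ and $p\in[1,\infty)$, there is $t_0=t_0(K,N,v,d,\varepsilon,p)>0$ with the following property. If $(X,\dist,\cH^N)$ is a compact noncollapsed $\RCD^*(K,N)$ space of volume at least $v$ and diameter at most $d$, then for all $t\in(0,t_0]$
\[
\bigl\||\hat g_t-c_Ng|_{HS}\bigr\|_{L^p}+\bigl\||\omega_Nt^{(N+2)/2}g_t-c_Ng|_{HS}\bigr\|_{L^p}\le\varepsilon .
\]
\end{theorem}

\begin{proof}
We have $\hat g_t=\rho_tG_t$ and $\omega_Nt^{(N+2)/2}g_t=\tau_tG_t$, where $\tau_t(x):=\frac14\omega_Nt^{N/2}p_{2t}(x,x)$. The Bishop--Gromov inequality gives $\cH^N(B_r(x))\ge c(K,N,v,d)\,r^N$ for $r\le1$. By \eqref{eq:gauss} and Lemma~\ref{lem:fisher}, the functions $\rho_t$, $\tau_t$ and $|G_t|_{HS}$ are then uniformly bounded on our class of spaces, and we may assume $p=1$.

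Suppose that the statement fails along spaces $X_j$ and times $t_j\to0^+$. By (a) we may assume that $X_j$ converges to a compact noncollapsed space $X$. By (b) and Proposition~\ref{prop:sequence}, we reach a contradiction once we show that
\begin{equation}\label{eq:scalar}
\int_{X_j}F_j\di\cH^N\to0,\qquad\text{where }\ F_j:=|\rho^j_{t_j}-c_N|+|\tau^j_{t_j}-c_N| .
\end{equation}
Let $x_j\in X_j$ converge to a point $x\in\cR_N$ of $X$. For all $R,r>0$, the Bishop--Gromov inequality and the weak convergence of the measures give
\[
\liminf_{j\to\infty}\frac{\cH^N(B_{R\sqrt{t_j}}(x_j))}{\omega_N(R\sqrt{t_j})^N}
\ge\liminf_{j\to\infty}\frac{\cH^N(B_r(x_j))}{\mathrm{Vol}(r)}\ge\frac{\cH^N(B_r(x))}{\mathrm{Vol}(r)} .
\]
By (b), the right-hand side tends to $1$ as $r\downarrow0$. It follows from (a) and (c) that the spaces $(X_j,t_j^{-1/2}\dist_j,t_j^{-N/2}\cH^N,x_j)$ converge to $(\R^N,\dist_{\R^N},\cH^N,0)$. Hence
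\[
t_j^{-N/2}\cH^N(B_{\sqrt{t_j}}(x_j))\to\omega_N,\qquad t_j^{N/2}p^j_{2t_j}(x_j,x_j)\to(8\pi)^{-N/2},
\]
the second limit by \eqref{eq:AHT}. This means that $F_j(x_j)\to0$.

By Skorokhod's representation theorem, there are random points $Z_j\in X_j$ and $Z\in X$, distributed according to the normalized volume measures, with $Z_j\to Z$ almost surely. Since $Z\in\cR_N$ almost surely, $F_j(Z_j)\to0$ almost surely, and \eqref{eq:scalar} follows by bounded convergence.
\end{proof}

\begin{remark}
The version with finitely many eigenfunctions \cite[Th.~6.9]{AHPT} requires only a uniform bound on the tail of \eqref{eq:series}. Let $g_t^\ell$ be the sum of the first $\ell$ terms, and let $S:=\sum_ie^{-\lambda_it/2}=\int_Xp_{t/2}(x,x)\di\meas$. By \eqref{eq:gauss} and the Bishop--Gromov inequality, $S$ is bounded in terms of $K$, $N$, $d$ and $t$. Since $\lambda e^{-\lambda t}\le1/t$ and $\ell e^{-\lambda_\ell t/2}\le S$,
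\[
\int_X|g_t-g_t^\ell|_{HS}\di\meas\le\sum_{i>\ell}\lambda_ie^{-2\lambda_it}\le\frac{S^2}{t\,\ell} .
\]
As $0\le g_t-g_t^\ell\le g_t$, for fixed $t$ it follows that $g_t^\ell\to g_t$ in $L^p$, uniformly on the class of spaces in Theorem~\ref{thm:nc}.
\end{remark}

\end{document}
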